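\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\input xy
\xyoption{all}

\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\ID}{\mathbb D}
\newcommand{\IL}{\mathbb L}
\newcommand{\IP}{\mathbb P}
\newcommand{\qq}{\mathfrak q_0}
\newcommand{\add}{\mathrm{add}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\non}{\mathrm{non}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rs}{{\upharpoonright}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\title{$Q$-sets and covers of Euclidean spaces by Cantor sets}
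\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that consistently every set of reals of cardinality $\w_1$ is a $Q$-set while each Euclidean space is a union of $\w_1$ tame Cantor sets. Thus $\cov(\M)<\qq$ is consistent, which solves a problem of A.~Miller. We also show that such a cover of $\IR^n$ can coexist with the ambient equivalence of all $\w_1$-dense subsets of $\IR^n$ if and only if $n\ge2$.
\end{abstract}
\maketitle
\footnotetext{\noindent AMS classification: 03E17, 03E35, 54H05, 05D10, 57N15\\
Keywords: $Q$-set, covering number, tame Cantor set, Laver property, Borsuk--Ulam theorem.}

\section{Introduction}

Banakh, Morayne, Ra\l owski and \.Zeberski \cite{BMRZ} showed that all non-trivial topologically invariant $\sigma$-ideals with analytic base on $\IR^n$ share one covering number. It is the least number of tame Cantor sets needed to cover $\IR^n$, and it equals the covering number $\cov(\M)$ of the meager ideal. One of their tools is the fact that fewer than $\cov(\M)$ tame Cantor sets can be pushed by a single homeomorphism into any given dense $G_\delta$-set. So a large covering number makes $\IR^n$ highly homogeneous. Does a high degree of homogeneity, conversely, make the covering number large?

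For $n\ge2$ this question leads to an old problem. We shall see that the homogeneity of $\IR^n$ is measured exactly by $\qq$, the least cardinality of a set of reals which is not a $Q$-set. Whether $\qq$ can exceed $\cov(\M)$ is a question of A.~Miller, recorded by Brendle \cite{Br} in 1999. Banakh, Machura and Zdomskyy \cite{BMZ} single it out as the most intriguing of their problems on $\qq$.

Dow \cite{Dow} proved that $\qq$ can exceed the pseudointersection number $\mathfrak p$. Brendle \cite{Br} proved that it can exceed its analogue $\mathfrak{ap}$ for almost disjoint families, and that $\mathfrak{ap}\le\cov(\M)$ in ZFC. Their models come from finite support iterations, which add Cohen reals. Judah and Shelah \cite{JS} obtained an uncountable $Q$-set without adding Cohen reals, but that set is specially prepared, and $\qq=\w_1$ in their model. The difficulty is to make an \emph{arbitrary} set of reals relatively $F_\sigma$ without adding Cohen reals.

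We do this, and so answer Miller's question affirmatively. The main step is to show that under CH every two-valued function on the Cantor cube is a pointwise limit of continuous functions along an ultrafilter whose Laver forcing has the Laver property. This ultrafilter is built with the help of a theorem of Borsuk--Ulam type. It follows that for $n\ge2$ homogeneity of $\IR^n$ does not make the covering number large. On the real line, we show that it does.

\section{Definitions, notation and statement of principal results}

A separable metrizable space is a {\em $Q$-set} if each of its subsets is of type $F_\sigma$. The cardinal $\qq$ is the smallest cardinality of a subspace of $\IR$ which is not a $Q$-set. For the cardinals $\mathfrak p,\mathfrak b,\mathfrak d,\mathfrak c$ and the characteristics $\add$, $\cov$, $\non$ of an ideal we follow \cite{BJ} and \cite{Blass}.

Subsets of $\IR^n$ are {\em ambiently homeomorphic} if some homeomorphism of $\IR^n$ carries one onto the other. The {\em tame Cantor sets} are the sets ambiently homeomorphic to a Cantor set lying on a straight line. They generate a $\sigma$-ideal $\sigma\C_0$. A $\sigma$-ideal on $\IR^n$ is {\em non-trivial} if it is proper and contains an uncountable set. By \cite{BMRZ}, every non-trivial $\sigma$-ideal $\I$ on $\IR^n$ which has an analytic base and is invariant under all homeomorphisms satisfies
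\begin{equation}\label{e:cov}
\cov(\I)=\cov(\sigma\C_0)=\cov(\M)\quad\mbox{and}\quad\non(\I)=\non(\M).
\end{equation}

Our principal result, proved in Section~\ref{s:main}, is the following.

\begin{theorem}\label{main}
If ZFC is consistent, then so is ZFC together with
$$\cov(\M)=\w_1<\qq=\mathfrak c=\w_2.$$
\end{theorem}

The arrows in the next diagram are known inequalities, see \cite{BMZ}.
$$
\xymatrix{
&\qq\ar[r]&\mathfrak b\ar[r]&\non(\M)\ar@{=}[r]&\non(\I)\\
\mathfrak p\ar[r]&\mathfrak{ap}\ar[u]\ar[r]&\add(\M)\ar[u]\ar[r]&\cov(\M)\ar@{=}[r]&\cov(\I)
}
$$
In the Cohen model $\qq<\cov(\M)$, so by Theorem~\ref{main} no inequality between these two cardinals is provable. The evasion number $\mathfrak e$ is at most $\cov(\M)$, so the theorem also gives the consistency of $\mathfrak e<\qq$, which is another question from \cite{BMZ}. The next corollary is also proved in Section~\ref{s:main}.

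\begin{corollary}\label{BC}
It is consistent that every set of reals of cardinality $\w_1$ is a $Q$-set and every set of strong measure zero is countable.
\end{corollary}

Theorem~\ref{main} rests on a result about ultrafilters. Write $T_m=\{0,1\}^m$, and for $Y\subseteq2^\w$ put $Y\rs m=\{y\rs m:y\in Y\}\subseteq T_m$. A {\em gauge} is a non-decreasing unbounded function $h:\w\to\w\setminus\{0\}$. A set $Y\subseteq 2^\w$ is {\em $h$-thin} if $|Y\rs m|\le h(m)$ for all $m\in\w$. We call an ultrafilter $\U$ on a countable set $\Lambda$ {\em narrow} if for every function $t:\Lambda\to2^\w$ and every gauge $h$ there is $A\in\U$ such that $t(A)$ is $h$-thin.

Let $\ID$ be the multiplicative group $\{-1,1\}$, and let $\Omega$ be the countable set of all continuous functions $2^\w\to\ID$. The following theorem is proved in Section~\ref{s:limit}.

\begin{theorem}\label{limit}
Assume CH. For every function $f:2^\w\to\ID$ there is a narrow ultrafilter $\U$ on $\Omega$ such that $\{a\in\Omega:a(x)=f(x)\}\in\U$ for all $x\in2^\w$.
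\end{theorem}

We now return to Euclidean spaces. A subset of $\IR^n$ is {\em $\kappa$-dense} if it has exactly $\kappa$ points in each non-empty open set. Stepr\=ans and Watson \cite{SW} proved that for $n\ge2$ and $\kappa<\mathfrak p$ any two $\kappa$-dense subsets of $\IR^n$ are ambiently homeomorphic. A $\kappa$-dense set splits into $\kappa$ countable dense sets, so the next theorem, proved in Section~\ref{s:hom}, extends their result to all $\kappa<\qq$.

\begin{theorem}\label{hom}
For $n\ge2$ and an infinite cardinal $\kappa\le\mathfrak c$ the following conditions are equivalent:
\begin{enumerate}
\item $\kappa<\qq$;
\item whenever each of $(A_\alpha)_{\alpha<\kappa}$ and $(B_\alpha)_{\alpha<\kappa}$ is a family of pairwise disjoint countable dense subsets of $\IR^n$, there is a homeomorphism $h$ of $\IR^n$ with $h(A_\alpha)=B_\alpha$ for all $\alpha<\kappa$.
\end{enumerate}
\end{theorem}

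On the line, the ambient equivalence of all $\w_1$-dense sets is Baumgartner's axiom \cite{Baum}. Todor\v cevi\'c \cite{Tod} showed that it implies $\mathfrak b>\w_1$; see \cite{Sw} for a recent discussion. In Section~\ref{s:line} we strengthen his conclusion.

\begin{theorem}\label{line}
If any two $\w_1$-dense subsets of $\IR$ are ambiently homeomorphic, then $\add(\M)>\w_1$.
\end{theorem}

Combining \eqref{e:cov} with Theorems~\ref{main}, \ref{hom} and \ref{line}, we obtain:

\begin{corollary}
The conjunction of the following two statements is consistent relative to ZFC for $n\ge2$, and is refutable in ZFC for $n=1$:
\begin{enumerate}
\item any two $\w_1$-dense subsets of $\IR^n$ are ambiently homeomorphic;
\item $\IR^n$ is a union of $\w_1$ tame Cantor sets.
\end{enumerate}
\end{corollary}

Two questions remain open. The first arises because we iterate with countable support.

\begin{problem}
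Is $\cov(\M)<\qq$ consistent with $\qq>\w_2$?
\end{problem}

Let $\mathfrak q_2$ be the least cardinality of a second countable Hausdorff space having a subset which is not $F_\sigma$. Banakh and Bazylevych \cite{BB} ask whether $\mathfrak q_2=\qq$. By Theorem~\ref{main}, a positive answer to the next question would consistently separate these cardinals.

\begin{problem}
Is $\mathfrak q_2\le\cov(\M)$ provable in ZFC?
\end{problem}

\section{Some properties of colorings of cubes}

The first lemma is a known version of the Borsuk--Ulam theorem, see \cite{FH}. We include its proof. For a finite set $J$, the group $\ID^J$ acts on a product of spheres $(S^D)^J$ by changing the signs of the factors.

\begin{lemma}\label{BU}
Let $J$ be a non-empty finite set, $r\ge1$ and $D=r(2^{|J|}-1)$. For any continuous functions $f_1,\dots,f_r:(S^D)^J\to\IR$ there is an orbit of $\ID^J$ on which every $f_k$ is constant.
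\end{lemma}

\begin{proof}
For non-empty $L\subseteq J$ consider the character $\chi_L(w)=\prod_{l\in L}w(l)$ of $\ID^J$ and the functions
$$f_{k,L}(s)=\sum_{w\in\ID^J}\chi_L(w)f_k(ws),\qquad 1\le k\le r.$$
Since $f_{k,L}(ws)=\chi_L(w)f_{k,L}(s)$, the function $f_{k,L}$ is a section of the line bundle $\xi_L$ over $(\IR P^D)^J$ associated with $\chi_L$. The mod $2$ cohomology ring of the base is $\mathbb F_2[t_l:l\in J]/(t_l^{D+1}:l\in J)$, and the first Stiefel--Whitney class of $\xi_L$ is $\sum_{l\in L}t_l$. Hence the top Stiefel--Whitney class of the $D$-dimensional bundle $\bigoplus_{k,L}\xi_L$ is $\prod_L(\sum_{l\in L}t_l)^r$. This is a non-zero homogeneous polynomial of degree $D$, so it remains non-zero in the quotient ring. Therefore every section of this bundle has a zero \cite[\S4]{MS}.

Let $s$ be a common zero of all $f_{k,L}$. For each $k$ the function $w\mapsto f_k(ws)$ is orthogonal to all non-trivial characters of $\ID^J$, and so is constant.
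\end{proof}

The next lemma is a Ramsey statement of the kind that Farah and Solecki \cite{FS} derived by topological methods in their work on extreme amenability. The step functions in the proof are those of Hobby and Rice \cite{HR}. The essential point for us is that $d$ does not depend on $I$.

\begin{lemma}\label{ramsey}
For every non-empty finite set $J$ and every $r\ge1$ there is $d\in\w$ with the following property. Given a non-empty finite set $I$, a function $\pi:I\to J$ and a coloring $c:\ID^I\to\{1,\dots,r\}$, there are a set $E\subseteq I$ with $|E|\le d$, a point $u\in\ID^{I\setminus E}$ and a function $\varphi:\ID^J\to\ID^I$ such that $c\circ\varphi$ is constant and
$$\varphi(w)(i)=u(i)\,w(\pi(i))\quad\mbox{for all $w\in\ID^J$ and $i\in I\setminus E$.}$$
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{BU} and put $d=D|J|$. We may assume that $I=\{1,\dots,N\}$. For $z=(z_0,\dots,z_D)\in S^D$, cut $[0,N]$ into consecutive intervals of lengths $Nz_0^2,\dots,Nz_D^2$. Let $\theta_z$ be the function equal to the sign of $z_e$ on the $e$-th interval. The map $z\mapsto\theta_z\in L^1[0,N]$ is continuous and odd. So the map
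$$\psi:(S^D)^J\to[-1,1]^I,\qquad\psi(s)(i)=\int_{i-1}^i\theta_{s(\pi(i))},$$
is continuous and satisfies $\psi(ws)(i)=w(\pi(i))\psi(s)(i)$. Each $\theta_z$ is defined using at most $D$ cut points. Hence all but at most $d$ coordinates of $\psi(s)$ belong to $\ID$.

For $1\le k\le r$ and $y\in[-1,1]^I$ let
$$F_k(y)=\sum_{v\in c^{-1}(k)}\ \prod_{i\in I}\frac{1+y(i)v(i)}2 .$$
These functions are non-negative and have sum $1$. By Lemma~\ref{BU} there is a point $s$ on whose orbit all the functions $F_k\circ\psi$ are constant. Choose $k$ with $F_k(\psi(s))>0$. Put $E=\{i\in I:\psi(s)(i)\notin\ID\}$ and $u=\psi(s)\rs(I\setminus E)$.

For $w\in\ID^J$ we have $F_k(\psi(ws))>0$, so some vertex $\varphi(w)\in c^{-1}(k)$ contributes a non-zero product to this sum. Such a vertex agrees with $\psi(ws)$ at every coordinate where $\psi(ws)$ equals $\pm1$. This gives the required formula.
\end{proof}

\section{Some properties of narrow ultrafilters}

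Narrow ultrafilters belong to Baumgartner's framework of $\I$-ultrafilters \cite{Baum2}. The link between such conditions and Laver forcing appears in the work of B\l aszczyk and Shelah \cite{BS} on nowhere dense ultrafilters. Ultrafilters whose Laver forcing has the Laver property were studied by Horvath and \"Ozalp \cite{HO}. No novelty is claimed for this section, but we give the proofs.

For every gauge $h$ and $k\ge1$ there is a gauge $g$ with $g^k\le h$, namely $\lfloor h^{1/k}\rfloor$. Given a gauge $g$, we can choose $m_0<m_1<\cdots$ with $g(m_i)\ge i+2$. Then $|\{i:m_i<m\}|\le g(m)-1$, and hence
\begin{equation}\label{e:count}
1+|\{i:m_i<m\}|\cdot g(m)\le g(m)^2\quad\mbox{for all }m\in\w.
\end{equation}

Selective ultrafilters exist under CH. We need only the following standard property of a selective ultrafilter $\W$ on $\w$: it is free, and for any sets $W_i\in\W$, $i\in\w$, there is $\{j_0<j_1<\cdots\}\in\W$ with $j_i\in W_i$ for all $i$.

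\begin{lemma}\label{union}
Let $\W$ be a selective ultrafilter and $g$ a gauge. Let $Y_j\subseteq2^\w$, $j\in\w$, be $g$-thin sets with $|Y_j\rs j|=1$. Then $\bigcup_{j\in W}Y_j$ is $g^2$-thin for some $W\in\W$.
\end{lemma}

\begin{proof}
Choose $y_j\in Y_j$ and let $z$ be the $\W$-limit of these points. With $m_i$ as in \eqref{e:count}, the sets $W_i=\{j\ge m_i:y_j\rs m_i=z\rs m_i\}$ belong to $\W$. Take $W=\{j_i:i\in\w\}\in\W$ with $j_i\in W_i$. If $m\le m_i$, then $Y_{j_i}\rs m=\{z\rs m\}$. So \eqref{e:count} bounds the size of $(\bigcup_{j\in W}Y_j)\rs m$ by $g(m)^2$.
\end{proof}

The {\em $\W$-sum} of ultrafilters $\V_j$ on sets $\Lambda_j$, $j\in\w$, is the ultrafilter on the disjoint union $\bigsqcup_j\Lambda_j$ consisting of the sets $A$ with $\{j:A\cap\Lambda_j\in\V_j\}\in\W$.

\begin{lemma}\label{sum}
A selective ultrafilter $\W$ is narrow, and so is every $\W$-sum of narrow ultrafilters.
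\end{lemma}

\begin{proof}
Let $t:\bigsqcup_j\Lambda_j\to2^\w$, and let $g$ be a gauge. Choose $A_j\in\V_j$ such that $t(A_j)$ is $g$-thin. Shrinking $A_j$, we may assume that $|t(A_j)\rs j|=1$. By Lemma~\ref{union} there is $W\in\W$ such that $t(\bigcup_{j\in W}A_j)$ is $g^2$-thin. This proves the second assertion. The first is the case in which all $\Lambda_j$ are singletons.
\end{proof}

Let $\U$ be a free ultrafilter on a countable set $\Lambda$. The {\em Laver forcing} $\IL(\U)$ consists of the trees $p\subseteq\Lambda^{<\w}$ having a node $s_0$, the {\em stem}, such that $s_0$ is comparable with all nodes of $p$ and $\{a:s^\frown a\in p\}\in\U$ whenever $s_0\subseteq s\in p$. It is ordered by inclusion. Conditions with the same stem are compatible, so $\IL(\U)$ is ccc. The union of the stems in a generic filter is a sequence which eventually lies in each member of $\U$.

A forcing has the {\em Laver property} if, whenever $F\in\w^\w$ and a condition $p$ forces that $\dot f\in\w^\w$ is pointwise bounded by $F$, there are $q\le p$ and sets $S_n$ with $|S_n|\le2^n$ such that $q\Vdash\forall n\;\dot f(n)\in S_n$.

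\begin{lemma}\label{laver}
If $\U$ is a free narrow ultrafilter, then $\IL(\U)$ has the Laver property.
\end{lemma}

\begin{proof}
Write the binary digits of the numbers $\dot f(n)$ on consecutive intervals $[l_n,l_{n+1})$ whose lengths are determined by $F$. This gives a name $\dot x$ for a point of $2^\w$. Take a gauge $g$ with $g(l_{n+1})^2\le2^n$ for all $n$. It suffices to find $q\le p$ and a $g^2$-thin set $Y$ such that $q\Vdash\dot x\rs m\in Y\rs m$ for all $m$.

Fix $m$, and call $s\in\Lambda^{<\w}$ good if some condition with stem $s$ decides $\dot x\rs m$. If $\U$-almost all immediate successors of $s$ are good, then $\U$-almost all of them give the same value, and so $s$ is good. Thus a node which is not good would be the stem of a condition with no good node extending its stem. No extension of that condition could decide $\dot x\rs m$, which is absurd. So all nodes are good.

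Consequently, for each $s$ there is a unique $x_s\in2^\w$ such that for every $m$ some condition with stem $s$ forces $\dot x\rs m=x_s\rs m$. Restricting these conditions to the immediate successors of $s$, we see that $x_s$ is the $\U$-limit of the points $x_{s^\frown a}$.

Enumerate the sequences extending the stem $s_0$ of $p$ as $s_0,s_1,\dots$, and take $m_i$ as in \eqref{e:count}. Choose $A_i\in\U$ such that the set $Y_i=\{x_{s_i^\frown a}:a\in A_i\}$ is $g$-thin and $Y_i\rs m_i=\{x_{s_i}\rs m_i\}$. Prune $p$ to a condition $q$ with stem $s_0$ in which $s_i^\frown a\in q$ implies $a\in A_i$. Put $Y=\{x_s:s_0\subseteq s\in q\}$. An extension of $q$ with stem $s$ can only decide $\dot x\rs m$ to be $x_s\rs m$. Hence $q\Vdash\dot x\rs m\in Y\rs m$.

Given $\sigma\in Y\rs m$, take a shortest $s\in q$ with $s\supseteq s_0$ and $x_s\rs m=\sigma$. Either $s=s_0$, or $s=s_i^\frown a$ with $x_{s_i}\rs m\ne\sigma$. In the second case $m_i<m$ and $\sigma\in Y_i\rs m$. By \eqref{e:count}, the set $Y$ is $g^2$-thin.
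\end{proof}

\section{Some known facts about cardinal characteristics and iterations}

For the first item of the next lemma see \cite{BMZ}; for the last two see \cite[Chapter~2]{BJ}. The second holds because a non-empty Borel set is a continuous image of $\w^\w$.

\begin{lemma}\label{known}
The following statements hold in ZFC.
\begin{enumerate}
\item $\qq\le\mathfrak b$.
\item Any set of fewer than $\mathfrak b$ points of a Borel subset $B$ of a Polish space lies in a $\sigma$-compact subset of $B$.
\item $\cov(\M)$ is the least cardinality of a set $F\subseteq\w^\w$ such that no $g\in\w^\w$ agrees infinitely often with each member of $F$ \textup{(Bartoszy\'nski, Miller)}.
\item $\add(\M)=\min\{\mathfrak b,\cov(\M)\}$ \textup{(Miller, Truss)}.
\end{enumerate}
\end{lemma}

A separable metrizable space of cardinality less than $\mathfrak c$ is zero-dimensional, and so embeds into $2^\w$. Hence every separable metrizable space of cardinality less than $\qq$ is a $Q$-set.

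\begin{lemma}\label{inj}
Let $X,Y$ be Polish spaces, let $I$ be countable, and let $\pi_i:Y\to X$, $i\in I$, be continuous. If $Z\subseteq Y$, $|Z|<\qq$, and the map $(i,y)\mapsto\pi_i(y)$ is injective on $I\times Z$, then it is injective on $I\times B$ for some Borel set $B\supseteq Z$.
\end{lemma}

\begin{proof}
The inverse of the given injection is defined on a $Q$-set, so it is Borel. By Kuratowski's extension theorem \cite[12.2]{Ke} it extends to a Borel map $\theta:X\to I\times Y$. Put $B=\{y\in Y:\theta(\pi_i(y))=(i,y)\mbox{ for all }i\in I\}$.
\end{proof}

The following facts are due to Shelah, see \cite[Chapters III and VI]{Sh} and \cite[\S6.3]{BJ}.

\begin{lemma}\label{iter}
Assume GCH. Let $\IP_\alpha$, $\alpha\le\w_2$, be the stages of a countable support iteration whose iterands are forced to be proper and of cardinality at most $\mathfrak c$. Let $V_\alpha$ denote the extension by $\IP_\alpha$. Then:
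\begin{enumerate}
\item $\IP_{\w_2}$ preserves cardinals, and $\mathfrak c\le\w_2$ in $V_{\w_2}$;
\item for $\alpha<\w_2$ the forcing $\IP_\alpha$ has a dense subset of cardinality at most $\w_1$, and $V_\alpha$ satisfies CH and $2^{\w_1}=\w_2$;
\item each set of at most $\w_1$ reals in $V_{\w_2}$ belongs to some $V_\alpha$ with $\alpha<\w_2$;
\item if all iterands are forced to have the Laver property, then $\IP_{\w_2}$ has it.
\end{enumerate}
\end{lemma}

\section{Proof of Theorem~\ref{limit}}\label{s:limit}

Assume CH. Fix a function $f:2^\w\to\ID$ and a selective ultrafilter $\W$. For $x\in2^\w$ put $\Omega_x=\{a\in\Omega:a(x)=f(x)\}$.

A {\em block of level $n$} is any function $b:\ID^{T_n}\to\Omega$. It {\em controls} a point $x\in2^\w$ if there is a sign $\e\in\ID$ such that
$$b(v)\in\Omega_x\quad\mbox{for all $v\in\ID^{T_n}$ with }v(x\rs n)=\e.$$
In particular, $b$ controls $x$ if $\ran(b)\subseteq\Omega_x$.

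A {\em system} $\Sigma$ consists of a narrow ultrafilter $\V$ on a countable set $\Lambda$ and blocks $b_\lambda$ of levels $n_\lambda$, $\lambda\in\Lambda$, such that
\begin{itemize}
\item[(S1)] for each $n\in\w$ we have $n_\lambda\ge n$ for $\V$-almost all $\lambda$;
\item[(S2)] each $x\in2^\w$ is controlled by $b_\lambda$ for $\V$-almost all $\lambda$.
\end{itemize}
A system determines the proper filter
$$\F(\Sigma)=\{A\subseteq\Omega:\ran(b_\lambda)\subseteq A\mbox{ for $\V$-almost all }\lambda\}.$$
Systems exist: take $\Lambda=\w$, $\V=\W$, and the blocks $b_n$ of level $n$ given by $b_n(v)(x)=v(x\rs n)$. Each $b_n$ controls each $x$, with the sign $f(x)$.

The required ultrafilter will be an increasing union of filters $\F(\Sigma)$. The next three lemmas provide the steps of the construction.

\begin{lemma}\label{point}
Let $\Sigma=(\V,(b_\lambda))$ be a system and let $P\subseteq2^\w$ be finite. There is a system $\Sigma'=(\V,(b'_\lambda))$ with the same levels such that $\ran(b'_\lambda)\subseteq\ran(b_\lambda)$ for all $\lambda$, and $\Omega_x\in\F(\Sigma')$ for all $x\in P$. In particular, $\F(\Sigma)\subseteq\F(\Sigma')$.
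\end{lemma}

\begin{proof}
By induction it suffices to treat $P=\{x\}$. If $b_\lambda$ controls $x$ with a sign $\e$, put $b'_\lambda(v)=b_\lambda(v')$, where $v'$ is obtained from $v$ by setting the coordinate $x\rs n_\lambda$ equal to $\e$. Otherwise put $b'_\lambda=b_\lambda$. Then $\ran(b'_\lambda)\subseteq\Omega_x$ for almost all $\lambda$. If $y\ne x$, then for almost all $\lambda$ the block $b_\lambda$ controls $y$ and $y\rs n_\lambda\ne x\rs n_\lambda$. For these $\lambda$ the block $b'_\lambda$ controls $y$ too.
\end{proof}

\begin{lemma}\label{chain}
If $\Sigma_j$, $j\in\w$, are systems with $\F(\Sigma_0)\subseteq\F(\Sigma_1)\subseteq\cdots$, then $\bigcup_j\F(\Sigma_j)\subseteq\F(\Sigma)$ for some system $\Sigma$.
\end{lemma}

\begin{proof}
Take the disjoint union of the index sets, the same blocks, and the $\W$-sum of the ultrafilters. This sum is narrow by Lemma~\ref{sum}, and (S1) and (S2) are inherited. A member of $\F(\Sigma_j)$ belongs to $\F(\Sigma_k)$ for all $k\ge j$, and hence to $\F(\Sigma)$.
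\end{proof}

\begin{lemma}\label{key}
For every system $\Sigma$, function $t:\Omega\to2^\w$ and gauge $h$ there is a system $\Sigma'$ such that $\F(\Sigma)\subseteq\F(\Sigma')$ and $t(A)$ is $h$-thin for some $A\in\F(\Sigma')$.
\end{lemma}

\begin{proof}
Let $\Sigma=(\V,(b_\lambda)_{\lambda\in\Lambda})$. Choose a gauge $g$ with $g^4\le h$, and numbers $N_j\ge j$ with $g(N_j)\ge|\ID^{T_j}|$. We shall construct finite sets $\emptyset=P_0\subseteq P_1\subseteq\cdots\subseteq 2^\w$ and blocks $c_{j,\lambda}$ of level $j$, for $j\in\w$ and $\lambda\in\Lambda$, such that
\begin{itemize}
\item[(a)] $\ran(c_{j,\lambda})\subseteq\ran(b_\lambda)$;
\item[(b)] the string $t(c_{j,\lambda}(w))\rs N_j$ does not depend on $w\in\ID^{T_j}$;
\item[(c)] each $x\notin P_{j+1}\setminus P_j$ is controlled by $c_{j,\lambda}$ for $\V$-almost all $\lambda$.
\end{itemize}

Suppose that $P_j$ is defined. Let $(b'_\lambda)$ be given by Lemma~\ref{point} for $\Sigma$ and $P_j$. Let $d$ be given by Lemma~\ref{ramsey} for $J=T_j$ and $r=2^{N_j}$. If $n_\lambda<j$, let $c_{j,\lambda}$ be constant with value in $\ran(b'_\lambda)$. If $n_\lambda\ge j$, apply Lemma~\ref{ramsey} to the set $I=T_{n_\lambda}$, the restriction map $T_{n_\lambda}\to T_j$, and the coloring $v\mapsto t(b'_\lambda(v))\rs N_j$. We get $E_\lambda$, $u_\lambda$ and $\varphi_\lambda$, and put $c_{j,\lambda}=b'_\lambda\circ\varphi_\lambda$. Then (a) and (b) hold.

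Consider the set
$$E=\{x\in2^\w:x\rs n_\lambda\in E_\lambda\mbox{ for $\V$-almost all }\lambda\}.$$
By (S1), any $d+1$ distinct points have distinct restrictions to $n_\lambda$ for almost all $\lambda$. Since $|E_\lambda|\le d$, it follows that $|E|\le d$. Put $P_{j+1}=P_j\cup E$.

Let us check (c). If $x\in P_j$, then $\ran(c_{j,\lambda})\subseteq\ran(b'_\lambda)\subseteq\Omega_x$ for almost all $\lambda$. Suppose that $x\notin E$. As $\V$ is an ultrafilter, for almost all $\lambda$ we have $n_\lambda\ge j$ and $x\rs n_\lambda\notin E_\lambda$, and $b'_\lambda$ controls $x$ with some sign $\e_\lambda$. For such $\lambda$ and all $w\in\ID^{T_j}$,
$$\varphi_\lambda(w)(x\rs n_\lambda)=u_\lambda(x\rs n_\lambda)\cdot w(x\rs j).$$
So $c_{j,\lambda}$ controls $x$ with the sign $\e_\lambda u_\lambda(x\rs n_\lambda)$. This completes the construction.

Let $\V'$ be the $\W$-sum of copies of $\V$. It is a narrow ultrafilter on $\w\times\Lambda$. Put $\Sigma'=(\V',(c_{j,\lambda}))$. Condition (S1) holds because $\W$ is free. Condition (S2) follows from (c), since a point lies in $P_{j+1}\setminus P_j$ for at most one $j$. So $\Sigma'$ is a system, and $\F(\Sigma)\subseteq\F(\Sigma')$ by (a).

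It remains to find $A$. Since $\V$ is narrow and $\ID^{T_j}$ is finite, there is $L_j\in\V$ such that $\{t(c_{j,\lambda}(w)):\lambda\in L_j\}$ is $g$-thin for every $w\in\ID^{T_j}$. Shrinking $L_j$, we may assume that the string in (b) is the same for all $\lambda\in L_j$. Put
$$A_j=\bigcup_{\lambda\in L_j}\ran(c_{j,\lambda})\quad\mbox{and}\quad Y_j=t(A_j).$$
For $m\le N_j$ we have $|Y_j\rs m|=1$. For $m>N_j$ we have
$$|Y_j\rs m|\le|\ID^{T_j}|\cdot g(m)\le g(m)^2.$$
Thus $Y_j$ is $g^2$-thin and $|Y_j\rs j|=1$. By Lemma~\ref{union} there is $W\in\W$ such that $\bigcup_{j\in W}Y_j$ is $g^4$-thin. The set $A=\bigcup_{j\in W}A_j$ belongs to $\F(\Sigma')$, and $t(A)$ is $h$-thin.
\end{proof}

Now we finish the proof. By CH, enumerate as $(x_\alpha,t_\alpha,h_\alpha)$, $\alpha<\w_1$, all triples consisting of a point of $2^\w$, a function $\Omega\to2^\w$ and a gauge. Use Lemmas~\ref{point} and \ref{key} at successor steps and Lemma~\ref{chain} at limit steps to construct systems $\Sigma_\alpha$, $\alpha<\w_1$, with increasing filters. We arrange that $\F(\Sigma_{\alpha+1})$ contains $\Omega_{x_\alpha}$ and a set whose image under $t_\alpha$ is $h_\alpha$-thin.

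The union $\U=\bigcup_{\alpha<\w_1}\F(\Sigma_\alpha)$ is a proper filter containing all the sets $\Omega_x$. Given $B\subseteq\Omega$, take $t$ such that $t(a)(0)=1$ exactly for $a\in B$, and a gauge $h$ with $h(1)=1$. A member of $\U$ with $h$-thin image under $t$ is either contained in $B$ or disjoint from it. Hence $\U$ is an ultrafilter, and it is narrow by construction. \hfill$\Box$

\section{Proof of Theorem~\ref{main} and Corollary~\ref{BC}}\label{s:main}

Start with a model $V$ of GCH and define a countable support iteration of length $\w_2$. At stage $\beta$ a bookkeeping function supplies a set $S_\beta\subseteq2^\w$ in $V_\beta$. Working in $V_\beta$, let $f_\beta:2^\w\to\ID$ be equal to $1$ on $S_\beta$ and to $-1$ elsewhere. If $f_\beta$ is continuous, force trivially. Otherwise force with $\IL(\U_\beta)$, where $\U_\beta$ is given by Theorem~\ref{limit} for $f_\beta$. The theorem applies because CH holds in $V_\beta$, and $\U_\beta$ is free because $f_\beta\notin\Omega$.

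All iterands are ccc and of cardinality at most $\mathfrak c$, so Lemma~\ref{iter} applies. By its item (2), we can choose the bookkeeping so that each subset of $2^\w$ lying in some $V_\alpha$, $\alpha<\w_2$, is equal to $S_\beta$ for cofinally many $\beta<\w_2$. We verify the two required equalities in $V_{\w_2}$.

\medskip
\noindent(1) $\qq=\mathfrak c=\w_2$.
\medskip

Let $S\subseteq X\subseteq2^\w$ with $|X|\le\w_1$. By Lemma~\ref{iter}(3) there is $\beta<\w_2$ such that $X\in V_\beta$ and $S_\beta=S$. If $f_\beta$ is continuous, then $S$ is clopen in $X$. Otherwise let $(a_k)_{k\in\w}\in\Omega^\w$ be the generic sequence added at stage $\beta$. It eventually lies in every member of $\U_\beta$. So for each $x\in X$ we have $a_k(x)=f_\beta(x)$ for all but finitely many $k$. Therefore
$$S=X\cap\bigcup_{m\in\w}\bigcap_{k\ge m}a_k^{-1}(1)$$
is of type $F_\sigma$ in $X$.

Thus all subspaces of $2^\w$ of cardinality at most $\w_1$ are $Q$-sets. Since $2^\w$ is not a $Q$-set, $\mathfrak c>\w_1$. Now every set of $\w_1$ reals embeds into $2^\w$, and so $\w_2\le\qq\le\mathfrak c\le\w_2$.

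\medskip
\noindent(2) $\cov(\M)=\w_1$.
\medskip

By Lemmas~\ref{laver} and \ref{iter}(4), the iteration has the Laver property. Given $x\in2^\w$, apply this property to the function $n\mapsto x\rs2n$. We get a sequence $(R_n)_{n\in\w}\in V$ with $R_n\subseteq T_{2n}$ and $|R_n|\le2^n$ such that $x$ belongs to
$$\{y\in2^\w:y\rs2n\in R_n\mbox{ for all }n\}.$$
This set is closed and has measure zero, so it is nowhere dense. There are only $\w_1$ such sequences in $V$. Hence $\cov(\M)=\w_1$, and Theorem~\ref{main} is proved.

\medskip

For Corollary~\ref{BC}, assume $\cov(\M)=\w_1<\qq$ and suppose that some $X\subseteq\IR$ of cardinality $\w_1$ has strong measure zero. Take $F\subseteq\w^\w$ of cardinality $\w_1$ as in Lemma~\ref{known}(3), and let $Z\subseteq\IR\times\w^\w$ be the graph of a bijection $X\to F$. By Lemmas~\ref{inj} and \ref{known}(1,2), the set $Z$ is covered by countably many compact sets on which the first projection is injective. Each of them is the graph of a uniformly continuous function. So $F$ has strong measure zero in the usual metric of $\w^\w$.

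Splitting $\w$ into infinitely many infinite sets, we find $\sigma_n\in\w^{n+1}$, $n\in\w$, such that each member of $F$ extends infinitely many $\sigma_n$. Then $n\mapsto\sigma_n(n)$ agrees infinitely often with each member of $F$, a contradiction. \hfill$\Box$

\section{Proof of Theorem~\ref{hom}}\label{s:hom}

Let $n\ge2$. Given a countable dense set $D\subseteq\IR$, put $G=(\IR\setminus D)^n$. This is a zero-dimensional Polish space, and as in \cite{BMRZ} we work with its compact subsets. A {\em box} is a product of $n$ bounded open intervals with end-points in $D$. The boundary of a box misses $G$. Hence a compact set $C\subseteq G$ can be covered, inside any neighborhood of $C$, by finitely many pairwise disjoint boxes of arbitrarily small diameter, each of which meets $C$.

The next lemma is a form of the classical unknotting of tame Cantor sets.

\begin{lemma}\label{unknot}
Let $h$ be a homeomorphism of $\IR^n$ and let $U\subseteq\IR^n$ be a connected open set. Any homeomorphism $\varphi:C\to C'$ between compact sets $C\subseteq G\cap U$ and $C'\subseteq G\cap h(U)$ extends to a homeomorphism of $\IR^n$ which agrees with $h$ outside $U$.
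\end{lemma}

\begin{proof}
Given $\e>0$, cover $C$ as above by disjoint boxes $U_i\subseteq U$ of diameter less than $\e$. Cover $C'$ by disjoint boxes $V_s\subseteq h(U)$ so small that $V_s$ meets $\varphi(C\cap U_i)$ for just one index $i=i(s)$. Since $h(U)$ is connected and $n\ge2$, some homeomorphism $\gamma$, equal to the identity outside $h(U)$, moves the center of each $V_s$ into $h(U_{i(s)})$. Choose a homeomorphism $\delta$, equal to the identity outside $\bigcup_sV_s$, which pushes each compact set $C'\cap V_s$ so close to the center of $V_s$ that $\gamma\delta(C'\cap V_s)\subseteq h(U_{i(s)})$. Then $h'=(\gamma\delta)^{-1}h$ agrees with $h$ outside $U$, and $\varphi(C\cap U_i)\subseteq h'(U_i)$ for all $i$.

Each triple $(h',U_i,\varphi\rs(C\cap U_i))$ satisfies the hypotheses of the lemma. So does the inverse triple, formed by the two inverse maps and the set $h'(U_i)$. Repeat the above step alternately for the triples and for their inverses, with $\e\to0$. We obtain homeomorphisms $h_k$, with $h_0=h$, and finite covers $\OO_k$ of $C$ by disjoint connected open sets, with $\OO_0=\{U\}$, such that:
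\begin{itemize}
\item $\OO_{k+1}$ refines $\OO_k$, and $h_{k+1}=h_k$ outside $\bigcup\OO_k$;
\item $\varphi(C\cap O)\subseteq h_k(O)=h_{k+1}(O)$ for $O\in\OO_k$;
\item the largest diameter of the sets $O$ and $h_k(O)$, $O\in\OO_k$, tends to zero.
\end{itemize}
Both $(h_k)$ and $(h_k^{-1})$ converge uniformly, so $\lim_kh_k$ is a homeomorphism. It extends $\varphi$ and agrees with $h$ outside $U$.
\end{proof}

\noindent$(1)\Rightarrow(2)$. Since $\kappa<\mathfrak c$, we can choose $D$ so that all the sets $A_\alpha$ and $B_\alpha$ lie in $G$. Fix a base $\{O_l:l\in\w\}$ of non-empty open subsets of $\IR^n$. Choose injective enumerations $A_\alpha=\{a_{\alpha,i}:i\in\w\}$ and $B_\alpha=\{b_{\alpha,i}:i\in\w\}$ with $a_{\alpha,2l},b_{\alpha,2l}\in O_l$. Put
$$z_\alpha=\big((a_{\alpha,i})_{i\in\w},(b_{\alpha,i})_{i\in\w}\big)\in G^\w\times G^\w .$$
Let $\pi_i$ and $\rho_i$ be the coordinate projections, so that $\pi_i(z_\alpha)=a_{\alpha,i}$ and $\rho_i(z_\alpha)=b_{\alpha,i}$.

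By Lemma~\ref{inj} there is a Borel set $B$ containing all $z_\alpha$ such that both maps $(i,z)\mapsto\pi_i(z)$ and $(i,z)\mapsto\rho_i(z)$ are injective on $\w\times B$. We may also require that $\pi_{2l}(B)\cup\rho_{2l}(B)\subseteq O_l$ for all $l$. By Lemma~\ref{known}(1,2), the points $z_\alpha$ are covered by countably many compact sets $K_m\subseteq B$. We can take them pairwise disjoint, because an open subset of a zero-dimensional compact metrizable space is a countable disjoint union of clopen sets.

The compact sets $C_{m,i}=\pi_i(K_m)$ are pairwise disjoint, and so are the sets $C'_{m,i}=\rho_i(K_m)$. For $z\in B$ each of the conditions $\pi_i(z)\in A_\alpha$ and $\rho_l(z)\in B_\alpha$ is equivalent to $z=z_\alpha$. Therefore each homeomorphism
$$\varphi_{m,i,l}=\rho_l\circ(\pi_i\rs K_m)^{-1}:C_{m,i}\to C'_{m,l}$$
is {\em admissible}: a point of its domain lies in $A_\alpha$ if and only if its image lies in $B_\alpha$.

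We construct homeomorphisms $h_k$ of $\IR^n$ and increasing compact sets $E_k$, starting with the identity and $E_0=\emptyset$. We require that $E_k$ be a finite union of clopen subsets of the sets $C_{m,i}$, that $h_k(E_k)$ be a finite union of clopen subsets of the sets $C'_{m,i}$, and that $h_k\rs E_k$ be admissible.

Here is how to absorb a given set $C_{m,i}$ into $E_{k+1}$. The set $C=C_{m,i}\setminus E_k$ is compact. Cover it by finitely many disjoint boxes $U_s$ which miss $E_k$ and are so small that $U_s$ and $h_k(U_s)$ have diameter less than $2^{-k}$. For each $s$ choose $l$ with $O_l\subseteq h_k(U_s)$. By Lemma~\ref{unknot}, modify $h_k$ inside $U_s$ so that it agrees with $\varphi_{m,i,2l}$ on $C\cap U_s$. Call the result $h_{k+1}$ and put $E_{k+1}=E_k\cup C$. Then $h_{k+1}$ extends $h_k\rs E_k$. The uniform distance between $h_{k+1}$ and $h_k$ is at most $2^{-k}$, and the same holds for their inverses.

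The symmetric step, applied to $h_k^{-1}$, absorbs a given set $C'_{m,i}$ into $h_{k+1}(E_{k+1})$. Absorb all these sets in turn. The limit $h=\lim_kh_k$ is a homeomorphism whose restriction to $\bigcup_kE_k$ is admissible. This set contains all $A_\alpha$ and its image contains all $B_\alpha$. Hence $h(A_\alpha)=B_\alpha$ for every $\alpha$.

\medskip
\noindent$(2)\Rightarrow(1)$. Let $X=\{x_\alpha:\alpha<\kappa\}$ be an injectively enumerated subset of the line $\IR\times\{0\}^{n-1}$, and let $S\subseteq X$. Choose pairwise disjoint countable dense sets $A_\alpha\ni x_\alpha$. The $F_\sigma$-set $F=\IQ\times\IR^{n-1}$ and its complement are both $\mathfrak c$-dense. So there are pairwise disjoint countable dense sets $B_\alpha$ with $B_\alpha\subseteq F$ if $x_\alpha\in S$, and $B_\alpha\cap F=\emptyset$ otherwise. For $h$ as in (2), the set $S=X\cap h^{-1}(F)$ is of type $F_\sigma$ in $X$. Thus every set of at most $\kappa$ reals is a $Q$-set. \hfill$\Box$

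\section{Proof of Theorem~\ref{line}}\label{s:line}

Assume that any two $\w_1$-dense subsets of $\IR$ are ambiently homeomorphic. Some such set is symmetric about $0$, so they are all order isomorphic. Todor\v cevi\'c's theorem \cite{Tod} then gives $\mathfrak b>\w_1$. Every set of $\w_1$ reals is contained in an $\w_1$-dense set and contains an order-isomorphic copy of one. So between any two sets of $\w_1$ reals there is a strictly increasing map and, by reflection, a strictly decreasing one.

By Lemma~\ref{known}(3,4), it suffices to find, for a given $F\subseteq\w^\w$ of cardinality at most $\w_1$, a function agreeing infinitely often with each member of $F$. Since $\mathfrak b>\w_1$, after finite modifications we may assume that $F$ lies in a product $K$ of finite subsets of $\w$. Enlarging $K$ and $F$, we may also assume that $F=\{f_\xi:\xi<\w_1\}$ with distinct $f_\xi$. For $\alpha<\w_1$ fix a surjection $e_\alpha:\w\to\alpha+1$ and put $x_\alpha=(f_{e_\alpha(s)})_{s\in\w}\in K^\w$.

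Starting with $n_0=0$, define recursively
$$n_{p+1}=n_p+(p+1)\prod_{q<p}|L_q|,\qquad x^{[p]}=(x(s)\rs n_{p+1})_{s\le p},\qquad L_p=\{x^{[p]}:x\in K^\w\}.$$
Order the finite sets $L_p$ linearly so that the truncation maps $L_{p+1}\to L_p$ are non-decreasing. The lexicographically ordered product $L=\prod_pL_p$ embeds into $\IR$. We order $K^\w$ through the injection $x\mapsto(x^{[p]})_{p\in\w}\in L$. Then $x^{[p]}<z^{[p]}$ implies $x<z$.

Fix a function $\nu:\w\to\w$ taking each value infinitely often. For $\beta<\w_1$ define $y_\beta\in L$ by
$$y_\beta(p)=\big(x_{e_\beta(\nu(p))}\big)^{[p]}.$$
The points $x_\alpha$ are distinct. So are the points $y_\beta$, because $y_\beta$ determines the set $\{x_\alpha:\alpha\le\beta\}$. Hence there is a strictly decreasing map $x_\alpha\mapsto y_{\beta(\alpha)}$. The function $\beta$ is injective, so by the pressing down lemma $\beta(\alpha)\ge\alpha$ for uncountably many $\alpha$. Thus there are $k\in\w$ and an uncountable set $I\subseteq\w_1$ with $e_{\beta(\alpha)}(k)=\alpha$ for all $\alpha\in I$.

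Let $\nu(p)=k$. Then $y_{\beta(\alpha)}(p)=x_\alpha^{[p]}$ for $\alpha\in I$. We claim that for $\alpha\in I$ the value $x_\alpha^{[p]}$ is determined by $y_{\beta(\alpha)}\rs p$. Indeed, suppose that $\alpha,\alpha'\in I$ satisfy $y_{\beta(\alpha)}\rs p=y_{\beta(\alpha')}\rs p$ and $x_\alpha^{[p]}<x_{\alpha'}^{[p]}$. Then both $x_\alpha<x_{\alpha'}$ and $y_{\beta(\alpha)}<y_{\beta(\alpha')}$, which is impossible for a decreasing map.

Consequently, the set
$$R_p=\{x_\alpha(s)\rs n_{p+1}:\alpha\in I,\ s\le p\}$$
has at most $(p+1)\prod_{q<p}|L_q|=n_{p+1}-n_p$ elements. So there is $g\in\w^\w$ which, for each $p\in\nu^{-1}(k)$, agrees with every member of $R_p$ at some point of $[n_p,n_{p+1})$. Each $f_\xi$ equals $x_\alpha(s)$ for some $\alpha\in I$ and $s\in\w$, and then $f_\xi\rs n_{p+1}\in R_p$ for all $p\in\nu^{-1}(k)$ with $p\ge s$. Thus $g$ agrees with $f_\xi$ infinitely often. \hfill$\Box$

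\end{document}
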